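\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Rem}[Teo]{Remark}
\newtheorem{Notation}[Teo]{Notation}
\newtheorem*{TeoA}{Theorem A}
\newtheorem*{TeoB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Length}{\operatorname{length}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\Gt}{\widetilde G}
\newcommand{\dd}[1]{\partial^{[#1]}}

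\begin{document}

\title[Generalized Lyubeznik numbers are well defined]
{A short proof that the generalized Lyubeznik numbers are well defined}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC classes: 13D45, 13N10, 13H99}

\begin{abstract}
We give a short proof of the theorem of N\'u\~nez-Betancourt and Witt that the
generalized Lyubeznik numbers of a local ring do not depend on its presentation
as a quotient of a power series ring. The underlying equivalence of categories
comes from one application of the snake lemma, in every characteristic, and it
lets us delete variables until the presentation is minimal. A separate argument
treats presentations with different coefficient fields, a case that is included
in the original statement but not in its proof.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof that the generalized Lyubeznik numbers are well
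defined. N\'u\~nez-Betancourt and Witt introduced these invariants in
\cite{NW12,NW14} as a refinement of the numbers defined by Lyubeznik in
\cite{Lyu93}; see \cite{NWZ} for a survey. To compute one, we write the
completion of a local ring as a quotient of a power series ring, and take the
length of an iterated local cohomology module over the differential operators of
the latter. The problem is to show that the choices made do not matter.

\subsection{Main Results}

We prove both main theorems of \cite{NW12}. The first is a version of
Kashiwara's equivalence \cite[Theorems 3.4 and 4.1]{NW12}.

\begin{TeoA}[See Theorem \ref{Equiv}]
For a Noetherian ring $R$ and $S=R[[x]]$, the functors
\[
G(M)=M\otimes_R S_x/S \qquad\text{and}\qquad \Gt(N)=\Ann_N(xS)
\]
are inverse equivalences between $R$-modules and $D(S,R)$-modules supported on
$\cV(xS)$. When $R$ is a power series ring over a field $K$, they are also
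inverse equivalences between $D(R,K)$-modules and $D(S,K)$-modules supported on
$\cV(xS)$. In both cases, they preserve length and finite generation.
\end{TeoA}

The second allows the invariants to be defined \cite[Theorem 4.2]{NW12}.

\begin{TeoB}[See Proposition \ref{SameField} and Theorem \ref{WellDef}]
Fix ideals $I_1,\ldots,I_s$ of a Noetherian local ring $(R,m,K)$ containing a
field, and $i_1,\ldots,i_s\in\NN$. Take any surjective ring map
$\pi:S=K[[x_1,\ldots,x_n]]\surj\widehat R$, and set
$J_j=\pi^{-1}(I_j\widehat R)$. Then
\[
\Length_{D(S,K)}H^{i_s}_{J_s}\cdots H^{i_2}_{J_2}H^{n-i_1}_{J_1}(S)
\]
is finite, and is independent of $S$ and $\pi$.
\end{TeoB}

In \cite{NW12}, the isomorphism $G\Gt(N)\cong N$ is given by a formula whose
linearity is checked by computations with divided powers. The version for
$D(R,K)$ is obtained by analogy, and two presentations are compared inside a
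third. Here, we write $G$ as a tensor product over the ring of operators. The
comparison map is then linear by construction, the snake lemma shows that it is
bijective, and both versions are proved at once. Next, we use $\Gt$ in place of
$G$. As a kernel, it commutes with localization, operators included, and so it
carries the module in Theorem B to the same module in one fewer variable. No
third presentation is needed.

These two steps, in Sections \ref{KeyFunctor} and \ref{Presentation}, replace
the whole of the original proof. As in \cite{NW12}, the one substantial input is
the finite length of $S_f$ (see Theorem \ref{Finite}).

The statement of Theorem B asks for somewhat more than the original proof gives.
The third presentation in that proof extends both $\pi$ and $\pi'$, which is
possible only if these maps agree on $K$. However, $\pi(K)$ can be any
coefficient field of $\widehat R$; for instance, $\QQ(t)$ and $\QQ(t+x)$ are both
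coefficient fields of $\QQ(t)[[x]]$. Section \ref{Coefficient} settles this
remaining case. We know of no earlier proof of it (as we recall them,
\cite{NW14,NWZ} count a coefficient field among the data). A reader who takes
$\pi$ to be a map of $K$-algebras may omit that section.

Several of the ideas are borrowed. The functor $G$ goes back to
\cite[Lemma 4.3]{Lyu93}. Its description by a transfer bimodule, with $\Gt$ as
right adjoint, is the standard setting for Kashiwara's theorem
\cite[Sections 1.5 and 1.6]{HTT}; see \cite{Haa} for prime characteristic and
\cite{JMMPQ} for a derived version. The uniqueness of minimal presentations is
classical. In Section \ref{Coefficient}, Lemma \ref{End} combines the usual
Wronskian argument with a statement in the spirit of Quillen's lemma \cite{Qui},
and Lemma \ref{Socle} is an analogue of Seidenberg's theorem that associated
primes are stable under Hasse--Schmidt derivations \cite{Sei}.

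\subsection{Outline}
Section \ref{Prelim} collects what we need about $D$-modules. In Section
\ref{KeyFunctor}, we prove Theorem A and apply it to local cohomology. Section
\ref{Presentation} proves Theorem B for a fixed coefficient field, and Section
\ref{Coefficient} removes this restriction.

\section{Preliminaries}\label{Prelim}

We write $D(S,A)$ for the ring of $A$-linear differential operators of $S$. If
$S=A[[x_1,\ldots,x_n]]$, the Taylor expansion
$g(x+y)=\sum_\alpha\dd\alpha(g)\,y^\alpha$ defines operators $\dd\alpha$, and
\begin{equation}\label{Basis}
D(S,A)=\bigoplus_{\alpha\in\NN^n}S\,\dd\alpha=\bigoplus_{\alpha\in\NN^n}\dd\alpha S,
\qquad
\dd\alpha g=\sum_{\beta+\gamma=\alpha}\dd\beta(g)\,\dd\gamma\quad(g\in S).
\end{equation}
The first decomposition follows from \cite[16.11.2]{EGA}, since differential
operators are $(x)$-adically continuous. The second follows from the first and
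the Leibniz rule.

Localizations of a $D(S,A)$-module are again $D(S,A)$-modules, and so is its
local cohomology, by means of the \v Cech complex \cite[Example 2.1]{Lyu93}. We
set $H^i_J=0$ for $i<0$.

\begin{Teo}[{\cite[Corollary 6]{Lyu00}}]\label{Finite}
If $K$ is any field and $f\in S=K[[x_1,\ldots,x_n]]$, then the $D(S,K)$-module
$S_f$ has finite length.
\end{Teo}

\begin{Rem}\label{Subquotient}
The class of $D(S,\ZZ)$-modules that are subquotients of some $S_f^{\,r}$ is
closed under finite direct sums, subquotients, and inverting an element.
Therefore, it contains every iterated local cohomology module of $S$. By Theorem
\ref{Finite}, all of these have finite length over $D(S,K)$.
\end{Rem}

\section{The Key Functor}\label{KeyFunctor}

\begin{Notation}
Let $A$ be a Noetherian ring, $R=A[[y_1,\ldots,y_m]]$ with $m\geq0$, and
$S=R[[x]]$. Set $D_R=D(R,A)$ and $D_S=D(S,A)$, and let $\dd k$ refer to the
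variable $x$. Let $\cC$ be the category of $D_R$-modules, and $\cD$ that of
$D_S$-modules supported on $\cV(xS)$, i.e., those on which $x$ is locally
nilpotent. The two cases of Theorem A are $m=0$ and $A=K$.
\end{Notation}

Acting on coefficients, $D_R$ is a subring of $D_S$ that commutes with $x$ and
with each $\dd k$. Hence $\Gt(N)=\Ann_N(xS)$ is a $D_R$-module, and $D_S/D_Sx$ is
a $(D_S,D_R)$-bimodule. By \eqref{Basis}, the $\dd k$ form a basis of the latter
over $D_R$. We define
\[
G(M)=(D_S/D_Sx)\otimes_{D_R}M=\bigoplus_{k\geq0}\dd k\otimes M .
\]
This is the functor in Theorem A, via
$\dd k\otimes u\mapsto u\otimes\dd k(x^{-1})=(-1)^ku\otimes x^{-k-1}$.

\begin{Teo}\label{Equiv}
The functors $G:\cC\to\cD$ and $\Gt:\cD\to\cC$ are inverse equivalences. In
particular, they are exact, and they preserve length and finite generation.
\end{Teo}

\begin{proof}
Since $x\dd k=\dd kx-\dd{k-1}$, multiplication by $x$ sends $\dd k\otimes u$ to
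$-\dd{k-1}\otimes u$ for $k\geq1$, and kills $1\otimes u$. Thus, $x$ is
surjective and locally nilpotent on $G(M)$, with kernel $1\otimes M$. In
particular, $G(M)\in\cD$ and $\Gt G(M)\cong M$.

Given $N\in\cD$, consider the natural $D_S$-linear map
\[
\phi:G\Gt(N)\to N,\qquad \theta\otimes u\mapsto\theta u .
\]
It is bijective on the kernels of $x$. An object of $\cD$ on which $x$ is
injective is zero, so $\Ker\phi=0$. If $C$ is the cokernel of $\phi$, the snake
lemma for multiplication by $x$ gives an exact sequence
\[
\Ann_{G\Gt(N)}(x)\xrightarrow{\ \cong\ }\Ann_N(x)\longrightarrow\Ann_C(x)
\longrightarrow G\Gt(N)/xG\Gt(N)=0 .
\]
Hence $x$ is injective on $C$, and $C=0$ as well.

Finally, $\cD$ is closed under submodules and quotients, so $M$ and $G(M)$ have
isomorphic lattices of submodules. This lattice determines both length and finite
generation.
\end{proof}

\begin{Lemma}\label{Cech}
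For an ideal $J$ of $R$, let $J^+=JS+xS$. For all $i\in\ZZ$ and $N\in\cD$, there
are isomorphisms of $D_R$-modules
\[
\Gt\big(H^i_{J^+}(N)\big)\cong H^i_J\big(\Gt(N)\big)
\qquad\text{and}\qquad
\Gt\big(H^{i+1}_{J^+}(S)\big)\cong H^i_J(R).
\]
\end{Lemma}

\begin{proof}
As $N_x=0$, the \v Cech complex of $N$ on generators of $J$ computes
$H^i_{J^+}(N)$. The functor $\Gt$ is exact and commutes with inverting elements
of $R$, which gives the first isomorphism. Since $x\in J^+$, every
$H^i_{J^+}(S_x)$ vanishes, so $H^{i+1}_{J^+}(S)\cong H^i_{J^+}(S_x/S)$ over
$D_S$. The second isomorphism is now the first one for $N=S_x/S=G(R)$.
\end{proof}

\section{Independence of the Presentation}\label{Presentation}

Fix $R$, $I_1,\ldots,I_s$, and $i_1,\ldots,i_s$ as in Theorem B. A
\emph{presentation} $(S,K,\pi)$ consists of a complete regular local ring
$(S,\eta)$, a coefficient field $K\subseteq S$, and a surjective ring map
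$\pi:S\surj\widehat R$. Every regular system of parameters then identifies $S$
with $K[[x_1,\ldots,x_n]]$. Let $\lambda(S,K,\pi)$ be the length in Theorem B,
which is finite by Remark \ref{Subquotient}.

\begin{Prop}\label{SameField}
If two presentations satisfy $\pi(K)=\pi'(K')$, then
$\lambda(S,K,\pi)=\lambda(S',K',\pi')$.
\end{Prop}

\begin{proof}
Suppose that some $x\in\Ker\pi$ lies outside $\eta^2$. Extending $x$ to a regular
system of parameters, we write $S=S_0[[x]]$, where $S_0$ is a power series ring
over $K$ in $n-1$ variables. Then $\pi|_{S_0}$ is surjective, and
$J_j=(J_j\cap S_0)^+$. By Lemma \ref{Cech}, $\Gt$ takes the module defining
$\lambda(S,K,\pi)$ to the one defining $\lambda(S_0,K,\pi|_{S_0})$, so these
numbers agree by Theorem \ref{Equiv}.

Repeating this step, we may assume that $\Ker\pi\subseteq\eta^2$ and
$\Ker\pi'\subseteq\eta'^2$. Then lifts of $\pi(x_1),\ldots,\pi(x_n)$ to $S'$ form
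a regular system of parameters. Sending the $x_i$ to these lifts, and $K$ to $K'$
by $(\pi'|_{K'})^{-1}\pi$, defines an isomorphism $S\to S'$ over $\widehat R$. It
identifies the two presentations.
\end{proof}

\section{Change of Coefficient Field}\label{Coefficient}

Throughout this section, $L$ is a second coefficient field of
$S=K[[x_1,\ldots,x_n]]$. We set $D_K=D(S,K)$ and $D_L=D(S,L)$, and write
$\dd\alpha_L$ for the Taylor operators of $S=L[[x_1,\ldots,x_n]]$. To compare
lengths over these rings, we reduce to a semisimple $D_K$-module and deform its
idempotent endomorphisms into $D_L$-linear ones.

\subsection{Endomorphisms}

\begin{Lemma}\label{End}
Let $M$ be a $D_K$-module, and let $E=\End_{D_K}(M)$.
\begin{enumerate}
\item[\emph{(i)}] The natural map $S\otimes_KE\to\End_S(M)$ is injective.
\item[\emph{(ii)}] If $M$ is a semisimple subquotient of $S_f^{\,r}$, then
$\dim_KE<\infty$.
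\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Suppose that $\sum g_je_j=0$ is a nontrivial relation with the fewest terms,
where $g_j\in S$ and the $e_j\in E$ are independent over $K$. The Leibniz rule
and induction on $|\alpha|$ show that $\sum\dd\alpha(g_j)e_j=0$ for all $\alpha$.
Some $\dd\alpha(g_1)$ is a unit, so we may assume that $g_1=1$. For
$\alpha\neq0$, the relation $\sum\dd\alpha(g_j)e_j=0$ is then shorter, and hence
trivial. Thus, every $g_j$ lies in $K$, a contradiction.

(ii) As $M$ has finite length, we may assume that it is simple. Let $P$ be an
associated prime of $M$. Since each $H^0_I(M)$ is a $D_K$-submodule, $M$ is
$P$-power torsion and embeds in $M_P$. By prime avoidance, we can choose the
variables so that $x_1,\ldots,x_d$ is a system of parameters of $S/P$. Then $S/P$
is a finite extension of $B=K[[x_1,\ldots,x_d]]$. Let $\kappa$ be the fraction
field of $S/P$, and define a map of $B$-algebras
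\[
\tau:S\to U=\kappa[[y_{d+1},\ldots,y_n]],\qquad
\tau(g)=\sum_\beta\overline{\dd\beta(g)}\,y^\beta ,
\]
where $\beta$ involves only the last $n-d$ variables.

The maximal ideal of $U$ contracts to $P$. For $j>d$, the ideal $P$ contains a
monic polynomial in $x_j$ over $B$, and its image under $\tau$ is a unit times a
power of $y_j$. Hence $S_P\to U$ is a local map of regular local rings of
dimension $n-d$ with zero-dimensional closed fiber. Such a map is faithfully flat
\cite[Theorem 23.1]{Mat}, so $M$ embeds in $M'=U\otimes_SM$.

We have $\dd\beta_y\tau=\tau\dd\beta$ on $S$, and hence on $S_f$. It follows that
$M'$ is a $D(U,\kappa)$-subquotient of $U_{\tau(f)}^{\,r}$, with
\[
\dd\beta_y(h\otimes u)=\sum_{\gamma+\delta=\beta}\dd\gamma_y(h)\otimes\dd\delta u .
\]
In particular, $1\otimes e$ is $D(U,\kappa)$-linear for every $e\in E$. The
module $M'$ is supported at the maximal ideal, and has finite length by Theorem
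\ref{Finite}. Applying Theorem \ref{Equiv} once for each variable, we see that
$\End_{D(U,\kappa)}(M')$ is a matrix algebra over $\kappa$, and so has finite
rank over $B$. By (i), it contains $B\otimes_KE$. Therefore, $\dim_KE$ is finite.
\end{proof}

\subsection{Deforming $K$ into $L$}

Let $\sigma:K\to L$ be the isomorphism that induces the identity on the residue
field, and write $\sigma(a)=\sum_\alpha\sigma_\alpha(a)x^\alpha$ with
$\sigma_\alpha(a)\in K$. Take new variables $w=w_1,\ldots,w_n$, and let $\Sigma$
be the continuous automorphism of $T=S[[w]]$ given by
\[
\Sigma(x_i)=x_i,\qquad\Sigma(w_i)=w_i,\qquad
\Sigma(a)=\sum_\alpha\sigma_\alpha(a)w^\alpha\quad(a\in K).
\]
Then $\Sigma=\sum w^\alpha\Sigma_\alpha$, where $\Sigma_\alpha:S\to S$ applies
$\sigma_\alpha$ to each coefficient, and $\Sigma_0$ is the identity. The
$\Sigma_\alpha$ commute with the $\dd\beta$. They satisfy the Leibniz rule, so
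they belong to $D(S,\ZZ)$, and the same formula extends $\Sigma$ to a ring
automorphism of $S_f[[w]]$.

\begin{Def}[Stable module]
A \emph{stable module} is a quotient $M=N_1/N_2$, where
$N_2\subseteq N_1\subseteq S_f^{\,r}$ are $D_K$-submodules preserved by every
$\Sigma_\alpha$.
\end{Def}

If $M$ is stable, then $\Sigma$ is a bijection of $M[[w]]$. It commutes with the
$\dd\beta$, and $\Sigma(g\xi)=\Sigma(g)\Sigma(\xi)$ for $g\in T$ and
$\xi\in M[[w]]$.

\begin{Lemma}\label{Socle}
If $M$ is stable, then its $D_K$-socle $\Soc M$ is preserved by every
$\Sigma_\alpha$. Consequently, $\Soc M$ and $M/\Soc M$ are stable.
\end{Lemma}

\begin{proof}
Otherwise, for some element $u$ of a simple submodule $N$, the series $\Sigma(u)$
is nonzero in $(M/\Soc M)[[w]]$. Choose positive integer weights $a_i$ for which
just one term of this series has least weight. The substitution $w_i=t^{a_i}$
turns $\Sigma$ into a bijection $\Sigma_t$ of $M[[t]]$, and
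$X=\Sigma_t(N[[t]])$ is not contained in $(\Soc M)[[t]]$.

Note that $X$ is a $t$-adically complete $D_K[t]$-submodule of $M[[t]]$, and that
$X/tX\cong N$. Let $N'$ be a simple quotient of the submodule of $M$ generated by
all coefficients of elements of $X$. The induced map $X\to N'[[t]]$ is nonzero.
Dividing it by the largest possible power of $t$ gives a $D_K[t]$-linear map
$\rho:X\to N'[[t]]$ that is nonzero modulo $t$. Since $N$ and $N'$ are simple,
$\rho$ is bijective modulo $t$. Both modules are complete and have no
$t$-torsion, so $\rho$ is bijective. Now $\rho^{-1}=\sum t^k\iota_k$ for
$D_K$-linear maps $\iota_k:N'\to M$, each of which has image in $\Soc M$. Thus,
$X\subseteq(\Soc M)[[t]]$, a contradiction.
\end{proof}

\begin{Prop}\label{Inequality}
If $M=N_1/N_2$ is stable, then $N_1$ and $N_2$ are $D_L$-submodules of
$S_f^{\,r}$, and $\Length_{D_K}M\leq\Length_{D_L}M$.
\end{Prop}

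\begin{proof}
Let $\mu:T_f\to S_f$ be the substitution $w=x$, and consider the operators
\[
\theta_\alpha=\Sigma\circ\Big(\sum_{\beta+\gamma=\alpha}\dd\beta_x\dd\gamma_w\Big)\circ\Sigma^{-1}
\]
on $S_f[[w]]$. The map $\Theta=\sum\theta_\alpha y^\alpha$ is a ring
homomorphism. On $T=\Sigma(K)[[x,w]]$, it is the $\Sigma(K)$-linear substitution
$(x,w)\mapsto(x+y,w+y)$. Since $\mu$ maps $\Sigma(K)$ onto $L$, we have
\begin{equation}\label{Chain}
\mu\,\theta_\alpha=\dd\alpha_L\,\mu
\end{equation}
on $T$. As $\Theta(f)$ is a unit of $T_f[[y]]$, the $\theta_\alpha$ preserve
$T_f$, and \eqref{Chain} holds there too.

A series in $N_i[[w]]\cap T_f^{\,r}$ has its coefficients in one of the finitely
generated $S$-modules $N_i\cap f^{-k}S^r$. Hence this intersection equals $TN_i$,
which $\mu$ maps onto $N_i$. The $\theta_\alpha$ preserve $N_i[[w]]$ and
$T_f^{\,r}$, and therefore $TN_i$. By \eqref{Chain}, $N_i$ is a $D_L$-submodule.
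Moreover, $TM=TN_1/TN_2$ is a submodule of $M[[w]]$ preserved by the
$\theta_\alpha$, and the induced surjection $\mu:TM\to M$ satisfies
\eqref{Chain}.

For the inequality, Lemma \ref{Socle} and induction on length allow us to assume
that $M$ is semisimple over $D_K$. Take $e\in E=\End_{D_K}(M)$. Acting on
coefficients in $M[[w]]$, it commutes with $T$, the $\dd\beta_x$, and the
$\dd\gamma_w$. Hence $\tilde e=\Sigma e\Sigma^{-1}$ commutes with $T$, the
$\dd\beta_x$, and the $\theta_\alpha$. The first two of these conditions say that
$\tilde e\in E[[w]]$, and $E[[w]]=K[[w]]\otimes_KE$ by Lemma \ref{End}(ii). We
may therefore substitute $w=x$ in $\tilde e$ to obtain $e'\in S\otimes_KE$. Then
$\tilde e$ preserves $TM$, and $\mu\tilde e=e'\mu$, so that on $TM$,
\[
e'\dd\alpha_L\mu=\mu\,\tilde e\,\theta_\alpha=\mu\,\theta_\alpha\tilde e
=\dd\alpha_Le'\mu .
\]
Thus, $e\mapsto e'$ is a ring homomorphism $E\to\End_{D_L}(M)$. It is injective
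by Lemma \ref{End}(i), since $e'\equiv e$ modulo $\eta\otimes_KE$.

If $M$ is a direct sum of $\ell$ simple $D_K$-modules, the $\ell$ projections are
sent to nonzero orthogonal idempotents of $\End_{D_L}(M)$. We conclude that
$\Length_{D_L}M\geq\ell$.
\end{proof}

\begin{Teo}\label{WellDef}
The number $\lambda(S,K,\pi)$ is finite, and is the same for all presentations.
\end{Teo}

\begin{proof}
By Remark \ref{Subquotient}, an iterated local cohomology module of $S$ has
finite length and is stable. Proposition \ref{Inequality} then shows that
$\lambda(S,K,\pi)\leq\lambda(S,L,\pi)$ for any two coefficient fields of $S$, and
equality holds by symmetry.

Let $(S',K',\pi')$ be another presentation. Every field is formally smooth over
its prime field \cite[Theorems 26.3 and 26.9]{Mat}, and $S$ is complete with
respect to $\Ker\pi$. Hence the inclusion $\pi'(K')\subseteq\widehat R$ lifts to
$S$, and its image is a coefficient field $L$ with $\pi(L)=\pi'(K')$. By
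Proposition \ref{SameField},
\[
\lambda(S,K,\pi)=\lambda(S,L,\pi)=\lambda(S',K',\pi').\qedhere
\]
\end{proof}

\end{document}
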